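\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cvt}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Thin}{Thin}
\DeclareMathOperator{\tr}{tr}
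\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\title{The Completion of the Moduli Space of Einstein Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in every dimension, which degenerating paths of Einstein metrics on a closed manifold are Cauchy in the $L^2$ geometry of the moduli space. The unrestricted $L^2$ distance between isometry classes detects only volume, so we weight lengths by an integral that measures the failure of the Einstein equation. On Einstein metrics this gives the Weil--Petersson metric. Every Cauchy sequence converges, with no loss of volume, to a countable union of complete noncollapsed Einstein spaces with singularities of codimension four. A path is Cauchy if and only if it converges in this way. If the dimension is at least six and the fundamental group is finite, every limit of this kind is represented in the completion. As an application, we show that a horizontal path of finite Weil--Petersson length converges smoothly on an open set of full measure.
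\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper concerns the metric geometry of the moduli space of Einstein metrics on a closed, connected, orientable manifold $M$ of dimension $n\geq3$. The manifold $\M$ of all Riemannian metrics on $M$ carries the $L^2$ metric $(\cdot,\cdot)$. Clarke \cite{Cl} identified its completion with a space of measurable semimetrics, and raised the problem of passing to the quotient by the diffeomorphism group $\D$. Mio \cite{Mio} has recently shown that the distance induced on $\M/\D$ depends only on total volume. A completion that retains any geometry must therefore impose some control on the paths.

An integral of the Ricci curvature is enough. Fix $\lambda\in\{-(n-1),0,n-1\}$, and let $\E\subset\M$ be the set of metrics with $\Ric_g=\lambda g$, taken to have unit volume if $\lambda=0$. Fix $p\in(1,3/2)$ and put
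\[
 K(g):=\int_M|\Ric_g-\lambda g|^p\,d\mu_g .
\]
Let $d_p$ be the pseudodistance on $\M/\D$ induced by the metric $(1+K(g))\,(\cdot,\cdot)_g$. The weight equals one on $\E$, so the metric induced on $\E/\D$ is the usual $L^2$, or Weil--Petersson, metric.

By a \emph{singular Einstein space} we mean a countable disjoint union, of finite total volume, of noncollapsed pointed Gromov--Hausdorff limits of metrics in $\E$. Each piece is complete, and is smooth outside a closed set of codimension at least four. Convergence to such a space means smooth convergence on the regular set, together with convergence of distances and of \emph{total} volume (Definition \ref{dfn:conv}). We prove the following.

\begin{thm*}
\leavevmode
\begin{enumerate}
\item Every $d_p$-Cauchy sequence in $\E/\D$ converges to a singular Einstein space, and equivalent Cauchy sequences have the same limit.
\item A continuous path $g_t$, $t\in[0,1)$, in $\E$ is $d_p$-Cauchy as $t\to1$ if and only if it converges to a singular Einstein space.
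\item If $n\geq6$ and $\pi_1(M)$ is finite, every convergent sequence in $\E$ has a $d_p$-Cauchy subsequence. The completion of $\E/\D$ then maps onto the set of all limits of sequences in $\E$.
\end{enumerate}
\end{thm*}

Part (1) applies in particular to Cauchy sequences for the intrinsic Weil--Petersson distance, which dominates $d_p$. It assumes no bound on the full curvature tensor and no lower bound on the volumes of balls. In parts (2) and (3), the paths that we construct have both small $L^2$ length and small $K$. Thus the conclusions do not depend on $p$, and they remain true if one uses unweighted $L^2$ lengths of paths in any neighborhood $\{K<\epsilon\}$ of $\E$.

The model for results of this kind is the Weil--Petersson completion of the moduli space of hyperbolic surfaces, which adds cusped surfaces of the same area \cite{Mas,Wol}. In dimension four, Anderson \cite{A92} described the $L^2$ completion of the Einstein moduli space in terms of orbifolds and cusps; see also \cite[\S3]{A06} and \cite{CT}. That theory rests on the Chern--Gauss--Bonnet bound for $\int|\Rm|^2$, which is unavailable in higher dimensions. (By \cite{Mio}, the distance in such a description cannot be the infimum over all paths and all diffeomorphisms.) For one-parameter degenerations of polarized Calabi--Yau manifolds, finite Weil--Petersson distance is equivalent to noncollapsing by work of Wang, Tosatti and Takayama \cite{Wang,Tos,Tak}; see also \cite{Zh}. The proofs use Hodge theory and the minimal model program. For holonomy $G_2$, Langlais \cite{La} has found degenerations at finite distance. We know of no earlier description for general Einstein metrics in dimensions above four.

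Here is the plan of the paper.

Section \ref{sec:prelim} collects what we need from the regularity theory of Anderson, Cheeger--Colding and Cheeger--Naber, and defines convergence to a singular Einstein space.

Section \ref{sec:energy} contains the basic estimate. For a measurable function $a:M\to[-1,1]$ and $\tau\in(0,1]$, let
\begin{equation}\label{eq:e}
 e_\tau(g,a):=\inf_u\int_M\Big(\frac12(u-a)^2+\frac\tau p|du|_g^p\Big)\,d\mu_g .
\end{equation}

\begin{prop*}
Along paths of bounded volume, $e_\tau(\cdot,a)$ is Lipschitz with respect to weighted length, with a constant independent of $a$ and $\tau$.
\end{prop*}

Thus, although the $L^2$ metric involves no derivatives, a short path nearly preserves the class of functions that can be approximated with small Sobolev energy, and it does so on all scales at once. The analytic input is a second-order estimate for the $p$-Laplacian, of the type found in \cite{CM,BV}. Its role is like that of the compactness estimates of Crippa and De Lellis \cite{CDL} for flows of Sobolev vector fields.

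In Section \ref{sec:cauchy}, we deduce a Rellich theorem along Cauchy sequences. This rules out loss of volume, and a refinement shows that the limit is unique.

Section \ref{sec:completion} proves the converse statements. We adapt Clarke's three-part path \cite[Prop.~4.1]{Cl}, which shrinks a set of small volume, changes the metric there, and expands it again. Near the singular set and the ends of a limit space, this can be done while keeping $K$ small. For part (3) we also sweep a shrunken set of codimension three across the manifold. This step was suggested by codimension three surgery for scalar curvature \cite{GL}. The general idea of repairing a vanishing distance by a curvature weight is due to Michor and Mumford \cite{MM}; for weighted metrics on $\M$, see \cite{BHM,CR}.

In Section \ref{sec:wp}, we return to the Weil--Petersson metric. We show that the limit, in Clarke's completion, of a horizontal path of Einstein metrics of finite length is a smooth Einstein metric on an open set of full measure.

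\section{Preliminaries}\label{sec:prelim}

\subsection{The $L^2$ Metric}

For a symmetric $(0,2)$-tensor $h$, write $\norm{h}_g^2:=\int_M|h|_g^2\,d\mu_g$. A piecewise smooth path $g_t$ in $\M$ has $L^2$ length and weighted length
\[
 L(g_t):=\int\norm{\dot g_t}_{g_t}\,dt,\qquad
 L_p(g_t):=\int(1+K(g_t))^{1/2}\norm{\dot g_t}_{g_t}\,dt .
\]
Both are invariant under $\D$. We define $d_p(g,g')$ as the infimum of $L_p$ over all paths from $g$ to $f^*g'$ and all $f\in\D$. Since $\partial_t\mu_{g_t}=\frac12(\tr\dot g_t)\mu_{g_t}$, we have
\begin{equation}\label{eq:vol}
 \Big|\frac d{dt}\sqrt{\Vol(M,g_t)}\Big|\leq\frac{\sqrt n}4\norm{\dot g_t},\qquad
 \norm{\partial_t\mu_{g_t}}_{TV}\leq\frac{\sqrt n}2\sqrt{\Vol(M,g_t)}\,\norm{\dot g_t},
\end{equation}
where $TV$ stands for total variation.

\begin{cvt}
The letter $C$ denotes a constant that may change from line to line. Unless we indicate otherwise, it depends only on $n$ and $p$. We write $T_r(A)$ for the $r$-neighborhood of a set $A$, and $\omega_n$ for the volume of the unit ball in $\R^n$.
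\end{cvt}

\subsection{Noncollapsed Limits}

Besides Bishop--Gromov volume comparison, we use the following known results.

\begin{thm}\label{thm:known}
All metrics below belong to $\E$.
\begin{enumerate}
\item\label{k:lim} \cite{A90,CC1} If $\Vol B_{g_k}(x_k,1)\geq v>0$, a subsequence of $(M,g_k,x_k)$ converges in the pointed Gromov--Hausdorff sense to a proper length space $Y$, and the volume measures converge to Hausdorff measure. The set $Y_\reg$ of points with Euclidean tangent cones is open and is a smooth Einstein manifold. On compact subsets of $Y_\reg$, the approximations can be taken to be smooth embeddings under which the metrics converge smoothly.
\item\label{k:sing} \cite{CN}, \cite[\S3]{CC2} The set $Y_\sing:=Y\setminus Y_\reg$ has Hausdorff dimension at most $n-4$. The distance of $Y$ restricts to the Riemannian distance of $Y_\reg$.
\item\label{k:cn} \cite[\S1]{CN} Let $r_x$ be the largest $r\leq1$ such that $|\Rm|\leq r^{-2}$ on $B(x,r)$. If $\Vol B(o,1)\geq v>0$ and $s<4$, then for $r\leq1$,
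\[
 \Vol T_r(\{x\in B(o,1)\mid r_x\leq r\})\leq C(n,v,s)\,r^s .
\]
\item\label{k:cut} \cite[Thm.~6.33]{CC0} For $r\leq1$ there is a smooth $\psi:M\to[0,1]$, equal to $1$ on $B(x,r)$ and supported in $B(x,2r)$, with $r|d\psi|+r^2|\Delta\psi|\leq C$.
\item\label{k:eps} \cite{A90} There are $\delta_0,c_0>0$, depending only on $n$, such that if $r\leq\delta_0$ and $\Vol B(x,r)\geq(1-\delta_0)\omega_nr^n$, then the harmonic radius at $x$ is at least $c_0r$.
\end{enumerate}
\end{thm}

\subsection{Singular Einstein Spaces}

\begin{dfn}
A \emph{singular Einstein space} $X$ is a countable (possibly finite or empty) disjoint union of spaces as in Theorem \ref{thm:known}\eqref{k:lim}, called its \emph{pieces}, with $\Vol X<\infty$. The distance $d_X$ between points of different pieces is $\infty$. We denote the Einstein metric of $X_\reg$ by $g_X$.
\end{dfn}

For $m\in\N$, let
\[
 U_m:=\{x\in X\mid \dist(x,X_\sing)\geq1/m,\ \Vol B(x,1)\geq1/m\}.
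\]
This set is closed, and it is covered by finitely many balls of radius $2$ because $\Vol X<\infty$. So it is compact. The sets $U_m$ are invariant under isometries of $X$, each lies in the interior of the next, and they exhaust $X_\reg$.

\begin{dfn}\label{dfn:conv}
An \emph{$m$-marking} of $g\in\E$ by $X$ is a smooth embedding $\Phi$ of a neighborhood of $U_m$ into $M$ such that
\begin{enumerate}
\item[(a)] $|\Phi^*g-g_X|_{C^m(U_m)}<1/m$,
\item[(b)] $|\Vol(M,g)-\Vol X|<1/m$, and
\item[(c)] $|\min\{d_g(\Phi x,\Phi y),m\}-\min\{d_X(x,y),m\}|<1/m$ for all $x,y\in U_m$.
\end{enumerate}
A sequence or path in $\E$ \emph{converges} to $X$ if, for each $m$, its members eventually have $m$-markings.
\end{dfn}

When $g_k\to X$, we choose $m_k$-markings $\Phi_k$ with $m_k\to\infty$. Conditions (a) and (b) give
\begin{equation}\label{eq:full}
 \lim_{m\to\infty}\limsup_{k\to\infty}\Vol(M\setminus\Phi_k(U_m),g_k)=0 .
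\end{equation}
The next lemma says that $X$ accounts for every smooth partial limit of the sequence.

\begin{lem}\label{lem:locate}
Let $g_k\to X$. Let $(N,g_N)$ be a Riemannian $n$-manifold, and let $\Psi_k$ be embeddings into $M$ of open sets exhausting $N$, with $\Psi_k^*g_k\to g_N$ in $C^\infty_\loc$. Then a subsequence of $\Phi_k^{-1}\Psi_k$ converges in $C^\infty_\loc$ to an injective local isometry $\iota:N\to X_\reg$.

If the $\Psi_k$ are markings that exhibit convergence of $g_k$ to $X'$, then $\iota$ extends to an isometry from $X'$ onto $X$. In particular, limits are unique.
\end{lem}

\begin{proof}
Let $o\in X_\reg$. By volume comparison, the $\epsilon$-balls centered in $B(\Phi_ko,R)$ have volume bounded below independently of $k$. By \eqref{eq:full}, there is an $m$ such that they all meet $\Phi_k(U_m)$ for large $k$. Together with (c), this shows that $(M,g_k,\Phi_ko)$ converges in the pointed Gromov--Hausdorff sense to the piece containing $o$, with the $\Phi_k$ as approximations.

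In the same way, for $x\in N$ there is an $m$ such that $B(\Psi_kx,1)$ meets $\Phi_k(U_m)$ for large $k$. The $\Psi_k$ are locally uniformly Lipschitz, so a subsequence converges locally uniformly to a map $\iota:N\to X$. This map takes small balls isometrically onto balls of $X$, so its image lies in $X_\reg$. It is injective because, for $x\neq y$, the points $\Psi_kx$ and $\Psi_ky$ are centers of disjoint balls of fixed radius. Thus the maps $\Phi_k^{-1}\Psi_k$ are eventually defined on each compact set, and converge uniformly there. They are isometries between smoothly convergent metrics, so they converge smoothly.

In the second case, $\iota$ preserves distances by (c). By (b) its image has full measure, and hence is dense. The pieces are complete, so $\iota$ extends as claimed.
\end{proof}

\begin{dfn}
Let $\Thin(g,v)$ be the volume of $\{x\in M\mid\Vol B_g(x,1)<v\}$. A subset $S\subset\E$ is \emph{tight} if its volumes are bounded and $\sup_{g\in S}\Thin(g,v)\to0$ as $v\to0$.
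\end{dfn}

\begin{lem}\label{lem:tight}
A subset of $\E$ is tight if and only if each sequence in it has a convergent subsequence.
\end{lem}

\begin{proof}
A convergent sequence is tight by \eqref{eq:full}, and a set that is not tight contains a sequence with no tight subsequence.

Conversely, let $\{g_k\}$ be tight, with volumes tending to $V$. For each $j$, choose a maximal $2$-separated subset of $\{x\mid\Vol B_{g_k}(x,1)\geq1/j\}$. Its cardinality is bounded independently of $k$. After a diagonal extraction, we obtain countably many sequences of points whose mutual distances converge in $[0,\infty]$. Select one sequence of base points from each class of sequences at finite distance. Apply Theorem \ref{thm:known}\eqref{k:lim} to each, and let $X$ be the disjoint union of the limits.

Balls of fixed radius about different base points are eventually disjoint. Hence $\Vol X\leq V$, and the embeddings of the pieces combine to give (a) and (c). The set where $\Vol B_{g_k}(x,1)\geq1/j$ lies in finitely many balls of bounded radius about base points. So $\Vol X\geq V-\sup_k\Thin(g_k,1/j)$ for every $j$, which gives (b).
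\end{proof}

\begin{rmk}\label{rmk:sign}
If $\lambda>0$, Myers' theorem and volume comparison give $\Thin(g,v)\leq Cv$, so $\E$ is tight. If $\lambda=0$, the linear volume growth of balls in nonnegative Ricci curvature gives $\Vol B(x,1)\leq C/\diam(M,g)$ for all $x$, so tightness is equivalent to a diameter bound. Thus noncompact or disconnected limits occur only when $\lambda<0$.
\end{rmk}

\section{A Lipschitz Estimate on All Scales}\label{sec:energy}

In this section we study the function $e_\tau$ of \eqref{eq:e}. The infimum is taken over $u\in W^{1,p}\cap L^2$. It is attained, and by truncation the minimizer satisfies $|u|\leq1$.

The variation of $\int|du|^p$ in a direction $h$ is bounded by a multiple of $\norm h\,(\int|du|^{2p})^{1/2}$. We therefore need to double the integrability of $du$, and to do so without a Sobolev inequality.

\begin{lem}\label{lem:double}
Let $g\in\M$ and $\epsilon\in(0,1]$, and let $u$ be smooth with $|u|\leq1$. Put $w:=(\epsilon^2+|du|^2)^{1/2}$ and $Y:=w^{p-2}\nabla u$. Then
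\[
 \int_Mw^{2p}\,d\mu_g\leq C\int_M\big((\dv Y)^2+|\Ric|^p+1\big)\,d\mu_g .
\]
\end{lem}

\begin{proof}
Write $H:=\nabla^2u$, $I:=\int w^{2p}$ and $J:=\int w^{2p-4}|H|^2$. We have $\nabla Y=w^{p-2}AH$, where
\[
 A:=\mathrm{Id}+(p-2)w^{-2}\,\nabla u\otimes du
\]
is symmetric with eigenvalues in $[p-1,1]$. Hence
\[
 \tr(AHAH)=|A^{1/2}HA^{1/2}|^2\geq(p-1)^2|H|^2 .
\]
The integrated Bochner formula for a vector field reads $\int\tr(\nabla Y\circ\nabla Y)=\int\big((\dv Y)^2-\Ric(Y,Y)\big)$. Since $|Y|\leq w^{p-1}$, H\"older's inequality gives
\begin{equation}\label{eq:J}
 (p-1)^2J\leq\int(\dv Y)^2+\norm{\Ric}_{L^p}\,I^{1-1/p}.
\end{equation}
On the other hand, we integrate by parts and use $\epsilon^2w^{p-2}\leq1$ and $|u|\leq1$ to get
\[
 I=\int\epsilon^2w^{2p-2}-\int u\dv(w^{2p-2}\nabla u)
 \leq\int w^p+C\int w^{2p-2}|H|
 \leq I^{1/2}\big(\Vol(M,g)^{1/2}+CJ^{1/2}\big).
\]
So $I\leq C(\Vol(M,g)+J)$. Insert \eqref{eq:J}, and absorb its last term by Young's inequality.
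\end{proof}

\begin{prop}\label{prop:lip}
Let $g_t$, $t\in[0,1]$, be a piecewise smooth path in $\M$ with volumes at most $V$. For all measurable $a:M\to[-1,1]$ and all $\tau\in(0,1]$,
\[
 |e_\tau(g_1,a)-e_\tau(g_0,a)|\leq C(n,p,V)\,L_p(g_t).
\]
\end{prop}

\begin{proof}
Since $|e_\tau(g,a)-e_\tau(g,a')|\leq2\norm{a-a'}_{L^1(g)}$, we may assume that $a$ is smooth. With $w$ as in Lemma \ref{lem:double}, computed using $g_t$, let
\[
 F(t,u):=\int_M\Big(\frac12(u-a)^2+\frac\tau pw^p\Big)\,d\mu_{g_t},\qquad e^\epsilon(t):=\min_uF(t,u).
\]
Then $0\leq e^\epsilon(t)-e_\tau(g_t,a)\leq\epsilon^pV$, so it suffices to estimate $e^\epsilon$ uniformly in $\epsilon$.

The minimizer $u$ at time $t$ satisfies $|u|\leq1$ and $\tau\dv Y=u-a$. It is $C^{1,\alpha}$ by \cite{Tol}, and then smooth by Schauder theory, since $\epsilon>0$. Lemma \ref{lem:double} yields
\[
 \tau^2\int w^{2p}\leq C\Big(V+\int|\Ric|^p\Big)\leq C(V+K(g_t)).
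\]
The function $e^\epsilon$ is Lipschitz, because $g_t$ is Lipschitz in $t$ in the $C^0$ norm. We have $e^\epsilon(s)\leq F(s,u)$, with equality at $s=t$. Hence $(e^\epsilon)'(t)=\partial_tF(t,u)$ for almost every $t$. With $h:=\dot g_t$,
\[
 \partial_tF(t,u)=\int\Big[\frac{\tr h}2\Big(\frac12(u-a)^2+\frac\tau pw^p\Big)-\frac\tau2w^{p-2}h(\nabla u,\nabla u)\Big].
\]
Its absolute value is at most $C\int|h|(1+\tau w^p)\leq C(V+K(g_t))^{1/2}\norm h$. Now integrate in $t$.
\end{proof}

\section{Cauchy Sequences and Their Limits}\label{sec:cauchy}

We now prove the first part of the main theorem, through an existence result and a uniqueness result.

A $d_p$-Cauchy sequence has a subsequence whose consecutive distances are summable. After applying diffeomorphisms, we can join its terms by a single path of finite weighted length. Until Theorem \ref{thm:forward}, we therefore work in the following setting.

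\begin{cvt}\label{cvt:path}
The path $g_t$, $t\in[1,\infty)$, has finite weighted length, and $g_k\in\E$ for $k\in\N$. We let $\ell_k\to0$ be the weighted length of the path after time $k$.
\end{cvt}

By \eqref{eq:vol}, the volumes are bounded by some $V$, on which the constants of this section may depend. Also, the measures $\mu_k:=\mu_{g_k}$ converge in total variation to an absolutely continuous measure $\mu$. This is the volume measure of the limit in Clarke's completion. For uniformly bounded functions, the norms of $L^2(\mu_k)$ and $L^2(\mu)$ differ by $o(1)$. We write $\norm{du}_{p,k}$ for the $L^p$ norm of $du$ with respect to $g_k$.

\subsection{A Rellich Theorem}

\begin{dfn}
Let $I\subset\N$ be infinite. A sequence $u_k\in W^{1,p}(M)$, $k\in I$, has \emph{energy at most $B$} if $|u_k|\leq1$ and $\limsup\norm{du_k}_{p,k}\leq B<\infty$.
\end{dfn}

\begin{prop}\label{prop:rellich}
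Let $u_k$, $k\in I$, have energy at most $B$.
\begin{enumerate}
\item\label{r:1} A subsequence of $\{u_k\}$ converges in $L^2(\mu)$.
\item\label{r:2} If $u_k\to a$ in $L^2(\mu)$, then there is a sequence $v_k$ of energy at most $B$, defined for \emph{all} $k\in\N$, with $v_k\to a$ in $L^2(\mu)$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $j$ and $\tau$. For large $k\in I$ we have $e_\tau(g_k,u_k)\leq\tau(B+1)^p$, so Proposition \ref{prop:lip} gives
\[
 e_\tau(g_j,u_k)\leq\tau(B+1)^p+C\ell_j .
\]
Let $\bar u_k$ be the minimizer for $e_\tau(g_j,u_k)$. These functions are bounded by $1$ and are bounded in the fixed space $W^{1,p}(M,g_j)$. Hence they form a precompact subset of $L^2(\mu)$. Moreover,
\[
 \norm{u_k-\bar u_k}_{L^2(\mu)}^2\leq2\tau(B+1)^p+C\ell_j+4\norm{\mu-\mu_j}_{TV}.
\]
The right side can be made arbitrarily small. So $\{u_k\}$ is totally bounded, which proves \eqref{r:1}.

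For \eqref{r:2}, choose a representative $a:M\to[-1,1]$. Testing with $u_i$ shows that $\limsup_{i\in I}e_\tau(g_i,a)\leq\tau B^p/p$. By Proposition \ref{prop:lip},
\[
 e_\tau(g_k,a)\leq\tau B^p/p+C\ell_k\qquad\text{for all }k\in\N\text{ and }\tau\in(0,1].
\]
Choose $\tau_k\to0$ with $\ell_k/\tau_k\to0$, and let $v_k$ be the minimizer for $e_{\tau_k}(g_k,a)$.
\end{proof}

\subsection{Existence of the Limit}

A collapsed region of definite volume carries too many Lipschitz functions for Proposition \ref{prop:rellich} to hold.

\begin{prop}\label{prop:exist}
The sequence $\{g_k\}$ is tight. Hence it has a convergent subsequence.
\end{prop}

\begin{proof}
Otherwise, along a subsequence, $\Thin(g_k,v_k)\geq\delta>0$ with $v_k\to0$. For each such $k$, choose a maximal $2$-separated subset $\{x_i\}$ of $\{x\mid\Vol B_{g_k}(x,1)<v_k\}$, and let $\chi_i:=(1-d_{g_k}(x_i,\cdot))_+$. The balls $B(x_i,1)$ are disjoint. So for any signs $\sigma_i=\pm1$, the function $f:=\sum\sigma_i\chi_i$ satisfies $|f|\leq1$ and $|df|\leq1$. By volume comparison,
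\begin{equation}\label{eq:lower}
 \int f^2\,d\mu_k\geq\frac14\sum_i\Vol B(x_i,1/2)\geq C^{-1}\sum_i\Vol B(x_i,2)\geq C^{-1}\delta .
\end{equation}

Fix functions $b_1,b_2,\dots$ with $|b_j|\leq1$ whose span is dense in $L^2(\mu)$. The average of $\sum_j2^{-j}(\int fb_j\,d\mu_k)^2$ over all choices of signs is
\[
 \sum_j2^{-j}\sum_i\Big(\int\chi_ib_j\,d\mu_k\Big)^2\leq\sum_i\big(\Vol B(x_i,1)\big)^2\leq v_kV .
\]
Let $f_k$ be given by a choice of signs that does not exceed this average. Then $f_k\to0$ weakly in $L^2(\mu)$. By Proposition \ref{prop:rellich}\eqref{r:1}, a subsequence tends to $0$ strongly. This contradicts \eqref{eq:lower}.
\end{proof}

\subsection{Uniqueness of the Limit}

To compare the limits of different subsequences, we parametrize them all by the measure space $(M,\mu)$. If $\mu=0$, every limit is empty, so we assume $\mu\neq0$.

\begin{lem}\label{lem:descent}
Suppose $g_k\to X$ along $I$. After replacing $I$ by an infinite subset, there is a measurable map $\pi:M\to X_\reg$ that pushes $\mu$ forward to the volume measure and has the following property. If $u_k$ has energy at most $B$ and $u_k\to a$ in $L^2(\mu)$ along a subsequence of $I$, then $u_k\circ\Phi_k$ converges in $L^2_\loc$ to some $F\in W^{1,p}(X_\reg)$, and
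\[
 a=F\circ\pi,\qquad\norm{dF}_{L^p}\leq B .
\]
\end{lem}

\begin{proof}
Let $\pi_k$ map $M$ to the one-point compactification of $X_\reg$, by $\Phi_k^{-1}$ on $\Phi_k(U_{m_k})$ and by $\infty$ elsewhere. If $G\in C_c^\infty(X_\reg)$ and $|G|\leq1$, the sequence $G\circ\pi_k$ has bounded energy. Countably many such $G$ separate the points of the compactification. By Proposition \ref{prop:rellich}\eqref{r:1} and a diagonal argument, a subsequence of $\pi_k$ converges $\mu$-almost everywhere to a map $\pi$. For $G\in C_c(X_\reg)$,
\[
 \int G\circ\pi\,d\mu=\lim\int G\circ\pi_k\,d\mu_k=\int_XG .
\]
Since $\mu(M)=\Vol X$, the map $\pi$ takes values in $X_\reg$ almost everywhere and preserves measure.

Given $u_k$, the usual Rellich theorem gives a subsequence of $u_k\circ\Phi_k$ that converges in $L^2_\loc$ to some $F$. Lower semicontinuity gives $\norm{dF}_{L^p}\leq B$. For $G\in C_c(X_\reg)$, equation \eqref{eq:full} implies
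\[
 \norm{a-G\circ\pi}_{L^2(\mu)}=\lim\norm{u_k-G\circ\pi_k}_{L^2(\mu_k)}=\norm{F-G}_{L^2(X)} .
\]
Letting $G\to F$ shows that $a=F\circ\pi$. This determines $F$, so no subsequence was needed.
\end{proof}

\begin{prop}\label{prop:unique}
If $g_k\to X$ along $I$ and $g_k\to X'$ along $I'$, then $X$ and $X'$ are isometric.
\end{prop}

\begin{proof}
Let $\pi$ and $\pi'$ be given by Lemma \ref{lem:descent}. Fix $o\in X_\reg$, and put
\[
 F_o:=(1-d_X(o,\cdot))_+,\qquad f_k:=(1-d_{g_k}(\Phi_ko,\cdot))_+\quad(k\in I).
\]
Then $f_k\circ\Phi_k\to F_o$ by (c). Proposition \ref{prop:rellich}\eqref{r:1} and Lemma \ref{lem:descent} show that $f_k\to F_o\circ\pi$ in $L^2(\mu)$. Apply Proposition \ref{prop:rellich}\eqref{r:2}, and then Lemma \ref{lem:descent} along $I'$. We find that $F_o\circ\pi=F'\circ\pi'$ for some $F'\in W^{1,p}(X'_\reg)$.

We claim that $|dF'|\leq1$ almost everywhere. Let $\chi\in C_c^\infty(X'_\reg)$ with $|\chi|\leq1$. Along $I'$, the function $\chi\circ\pi'$ is the limit of the sequence $\chi\circ\pi'_k$, which has bounded energy. By Proposition \ref{prop:rellich}\eqref{r:2}, it is also the limit of a sequence $\chi_k$, $k\in\N$, of energy at most $B:=\norm{d\chi}_{L^p}$. Let $z_N(s):=\dist(s,N^{-1}\Z)$, so that $|z_N|\leq1/N$ and $|z_N'|=1$ off a discrete set. Along $I$, the functions $\chi_k\,z_N(f_k)$ converge to $(\chi\,z_N(F'))\circ\pi'$. Since $|df_k|\leq1$, they have energy at most $\norm\chi_{L^p}+B/N$. Passing to $I'$ once more, we get
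\[
 \norm{d(\chi\,z_N(F'))}_{L^p}\leq\norm\chi_{L^p}+B/N .
\]
Now $|d(z_N(F'))|=|dF'|$ almost everywhere, so the left side is at least $\norm{\chi\,dF'}_{L^p}-B/N$. Letting $N\to\infty$ gives $\norm{\chi\,dF'}_{L^p}\leq\norm\chi_{L^p}$. As $\chi$ was arbitrary, the claim follows.

By Theorem \ref{thm:known}\eqref{k:sing}, $F'$ has a representative that is $1$-Lipschitz for $d_{X'}$, with values in $[0,1]$. Let $o$ run through a countable dense set. For all $x,y$ in a set of full $\mu$-measure,
\[
 \min\{d_X(\pi x,\pi y),1\}=\sup_o|F_o(\pi x)-F_o(\pi y)|\leq\min\{d_{X'}(\pi'x,\pi'y),1\}.
\]
By symmetry, equality holds on a set of full measure. The images of this set under $\pi$ and $\pi'$ are dense. Thus $\pi x\mapsto\pi'x$ extends to a bijection $X\to X'$ that preserves distances truncated at $1$. The pieces are length spaces, so it is an isometry.
\end{proof}

\begin{thm}\label{thm:forward}
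Every $d_p$-Cauchy sequence in $\E/\D$ converges to a singular Einstein space. Equivalent Cauchy sequences have the same limit.
\end{thm}

\begin{proof}
By Proposition \ref{prop:exist}, every subsequence has a convergent subsequence. Given two convergent subsequences, we can choose terms alternately from them so that consecutive distances are summable. This puts us in the setting of Convention \ref{cvt:path}, and Proposition \ref{prop:unique} shows that the two limits agree. So the whole sequence converges. For the last statement, interlace the two sequences.
\end{proof}

\section{The Completion of $\E/\D$}\label{sec:completion}

Theorem \ref{thm:forward} assigns a singular Einstein space to each point of the completion. We now go in the other direction, by joining metrics near a given limit with short paths.

\begin{dfn}
Two metrics $g,g'$ are \emph{$\epsilon$-close} if, for some $f\in\D$, there is a path from $g$ to $f^*g'$ of $L^2$ length at most $\epsilon$ along which $K\leq\epsilon$. In this case $d_p(g,g')\leq\epsilon\sqrt{1+\epsilon}$.
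\end{dfn}

\subsection{Deflation}

A \emph{pair} $(g,\varphi)$ consists of a metric $g\in\M$ and a smooth function $\varphi:M\to[0,1]$. One should think of $g$ as having been shrunk to zero where $\varphi$ vanishes. We define the \emph{cost} of a pair, and the \emph{length} of a piecewise smooth path of pairs, to be
\[
 \int_{\{\varphi>0\}}\big(|\Ric_g-\lambda g|^p+1-\varphi+|\nabla^2\varphi|^p+|d\varphi|^{2p}\big)\,d\mu_g
\]
and
\[
 \int_0^1\Big(\int_M\dot\varphi_s^2\,d\mu_{g_s}+\int_{\{\varphi_s>0\}}|\dot g_s|^2\,d\mu_{g_s}\Big)^{1/2}ds ,
\]
respectively. The cost of a path is the supremum of the costs of its pairs.

\begin{lem}\label{lem:deflate}
Let $(g_s,\varphi_s)$, $s\in[0,1]$, be a path of pairs of length at most $\sqrt\eta$ and cost at most $\eta$. Suppose that $g_i\in\E$ and $\int_M(1-\varphi_i)\,d\mu_{g_i}\leq\eta$ for $i=0,1$. Then $g_0$ and $g_1$ are joined by a path in $\M$ with $L\leq C\sqrt\eta$ and $K\leq C\eta$.
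\end{lem}

\begin{proof}
Since $2p<n$, we can fix an integer $q\geq2$ with $n-2p-2p/q\geq0$. For a pair $(g,\varphi)$ and $\delta\in(0,1]$, put $u:=\delta+(1-\delta)\varphi^q$. Then $\varphi^q\leq u\leq1$, and hence
\[
 1-u^2\leq2q(1-\varphi),\qquad
 \frac{|\nabla^2u|}u+\frac{|du|^2}{u^2}\leq Cu^{-2/q}\big(|\nabla^2\varphi|+|d\varphi|^2\big).
\]
By the formula for a conformal change, $|\Ric_{u^2g}-\Ric_g|_g$ is at most $C$ times the left side of the second inequality. Passing from $g$ to $u^2g$ multiplies the norms of $(0,2)$-tensors by $u^{-2}$ and the volume form by $u^n$. By the choice of $q$, we obtain
\begin{equation}\label{eq:Kconf}
 K(u^2g)\leq C\int_M\Big(u^{n-2p}\big(|\Ric_g-\lambda g|^p+1-\varphi\big)+|\nabla^2\varphi|^p+|d\varphi|^{2p}\Big)\,d\mu_g .
\end{equation}
When $u$ and $g$ depend on a parameter $s$,
\begin{equation}\label{eq:speed}
 \norm{\partial_s(u^2g)}_{u^2g}^2\leq\int_M\big(8n\,u^{n-2}\dot u^2+2u^n|\dot g|^2\big)\,d\mu_g .
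\end{equation}

Following \cite[Prop.~4.1]{Cl}, we use a path with three parts. First hold $(g_0,\varphi_0)$ fixed and lower $\delta$ from $1$ to a small value. Then follow the path of pairs with $\delta$ fixed. Finally hold $(g_1,\varphi_1)$ fixed and raise $\delta$ to $1$.

On the first and third parts, $g$ is Einstein and $|\partial_\delta u|\leq q(1-\varphi)$. So \eqref{eq:Kconf} and \eqref{eq:speed} give the required bounds, however small $\delta$ becomes. On the second part, $|\dot u|\leq q|\dot\varphi|$, and $u=\delta$ where $\varphi=0$. The terms not controlled by the cost and the length therefore carry a factor $\delta^{n-2p}$ or $\delta^n$. They tend to zero with $\delta$, uniformly in $s$.
\end{proof}

\subsection{Cutting Off the Singular Set and the Ends}

For the rest of this section, let $X$ be the limit of some sequence $g_k\in\E$. For a compactly supported smooth function $\varphi:X_\reg\to[0,1]$, put
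\[
 \nu(\varphi):=\int_{X_\reg}\big(1-\varphi+|\nabla^2\varphi|^p+|d\varphi|^{2p}\big).
\]
This is a convex function of $\varphi$.

\begin{lem}\label{lem:cutoff}
For each $\eta>0$ there is such a $\varphi$ with $\nu(\varphi)<\eta$.
\end{lem}

\begin{proof}
First let $g\in\E$, let $A\subset M$ be measurable, and let $r\leq1$. Take a maximal $r/4$-separated subset of $A$. Add up the functions of Theorem \ref{thm:known}\eqref{k:cut} for the balls of radius $r/4$ about its points; their supports have bounded overlap. Compose the sum with a fixed smooth function $\R\to[0,1]$ that vanishes at $0$ and equals $1$ on $[1,\infty)$. The result $\psi_{A,r}$ equals $1$ on $A$, is supported in $T_r(A)$, and satisfies $r|d\psi_{A,r}|+r^2|\Delta\psi_{A,r}|\leq C$. Its derivatives vanish almost everywhere on $A$. Bochner's formula bounds its Hessian in $L^2$, and H\"older's inequality then gives
\[
 \int_M\big(|\nabla^2\psi_{A,r}|^p+|d\psi_{A,r}|^{2p}\big)\,d\mu_g\leq Cr^{-2p}\Vol(T_r(A)\setminus A).
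\]

Now let $\eta'>0$. By \eqref{eq:full}, choose $m$ so that the complement of $A_k:=\Phi_k(U_m)$ has volume less than $\eta'$ for large $k$. Let $S_k:=\{x\in T_1(A_k)\mid r_x\leq r\}$. The set $T_1(A_k)$ is covered by boundedly many unit balls with volumes bounded below. So Theorem \ref{thm:known}\eqref{k:cn} gives $\Vol T_r(S_k)\leq C_mr^3$, with $C_m$ independent of $k$ and $r$. The function $\varphi_k:=\psi_{A_k,1}(1-\psi_{S_k,r})$ therefore satisfies
\[
 \int_M\big(1-\varphi_k+|\nabla^2\varphi_k|^p+|d\varphi_k|^{2p}\big)\,d\mu_{g_k}\leq C\eta'+C_mr^{3-2p}.
\]
As $2p<3$, we can make this less than $\eta/2$ by choosing first $\eta'$ and then $r$.

A subsequence of $\varphi_k\circ\Phi_k$ converges locally uniformly, and weakly in $W^{2,p}_\loc$, to a Lipschitz function $\varphi$ with $\nu(\varphi)\leq\eta/2$. Suppose $\varphi(x)>0$. Then $\dist(x,U_m)\leq1$. Also, for large $k$ the balls $B(\Phi_kx,r)$ are noncollapsed and have $|\Rm|\leq r^{-2}$, so $B(x,r/2)\subset X_\reg$. Hence $\varphi$ has compact support in $X_\reg$. Mollifying $\varphi$ completes the proof.
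\end{proof}

Let $\Psi$ embed an open neighborhood of $\supp\varphi$ into $M$. A pair has \emph{type $(\Psi,\varphi)$} if it has the form $(\hat g,\Psi_*\varphi)$, where $\Psi_*\varphi$ is extended by zero and $\hat g=\Psi_*g_X$ near $\Psi(\supp\varphi)$. Such pairs exist, and have cost at most $\nu(\varphi)$. Two pairs of the same type are joined, through pairs of that type, by a linear path of length zero. We will use two moves.
\begin{enumerate}
\item[(M1)] If the domain of $\Psi$ also contains $\supp\varphi'$, linear interpolation joins the types $(\Psi,\varphi)$ and $(\Psi,\varphi')$. The length is $\norm{\varphi-\varphi'}_{L^2(X)}$, and the cost is at most $\max\{\nu(\varphi),\nu(\varphi')\}$.
\item[(M2)] If $\Psi'=f\circ\Psi$ near $\supp\varphi$ for some $f\in\D$, then $f$ carries the type $(\Psi,\varphi)$ to the type $(\Psi',\varphi)$. Modulo $\D$, this move has length zero.
\end{enumerate}

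\begin{lem}\label{lem:close}
Let $\nu(\varphi)<\eta\leq1$. For all large $m$ the following holds. Let $\Phi$ and $\Phi'$ be $m$-markings of $g,g'\in\E$. Suppose that the types $(\Phi,\varphi)$ and $(\Phi',\varphi)$ are joined by finitely many moves, with total length at most $\sqrt\eta$ and cost at most $2\eta$. Then $g$ and $g'$ are $C\sqrt\eta$-close.
\end{lem}

\begin{proof}
Join $(g,\Phi_*\varphi)$ linearly to a pair of type $(\Phi,\varphi)$. On $\supp\varphi$, the metrics of this path tend to $g_X$ in $C^2$ as $m\to\infty$. So its length is $o(1)$ and its cost is at most $\nu(\varphi)+o(1)$. By (b), also $\int_M(1-\Phi_*\varphi)\,d\mu_g\leq\nu(\varphi)+o(1)$. Do the same for $g'$. Concatenate these paths with the given moves, pulling back the remainder of the path by $f$ at each move (M2). Then apply Lemma \ref{lem:deflate}.
\end{proof}

\subsection{Convergent Paths}

Along a path, the markings can be chosen so that a single move (M2) suffices.

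\begin{lem}\label{lem:markings}
For each $m$ there is $m'\geq m$ with the following property. If $\Phi$ and $\Phi'$ are $m'$-markings of the same metric in $\E$, then $\Phi'=f\circ\Phi\circ\iota$ on $U_m$ for some $f\in\D$ and some isometry $\iota$ of $X$.
\end{lem}

\begin{proof}
If not, there are metrics with two $k$-markings $\Phi_k,\Phi_k'$ for which the conclusion fails. By Lemma \ref{lem:locate}, a subsequence of $\Phi_k^{-1}\Phi'_k$ converges smoothly to an isometry $\iota$ of $X$. Then $\Phi_k^{-1}\Phi_k'\iota^{-1}$ tends smoothly to the identity. For large $k$, it therefore agrees on $U_m$ with a diffeomorphism $\bar f$ of $X_\reg$ supported in the interior of $U_{m+1}$. Let $f$ be $\Phi_k\bar f\Phi_k^{-1}$, extended to $M$ by the identity. Since $\iota(U_m)=U_m$, we get $\Phi'_k=f\circ\Phi_k\circ\iota$ on $U_m$, a contradiction.
\end{proof}

\begin{thm}\label{thm:path}
Let $g_t$, $t\in[0,1)$, be a continuous path in $\E$ that converges to $X$. For each $\epsilon>0$, the metrics $g_s$ and $g_t$ are $\epsilon$-close whenever $s$ and $t$ are near enough to $1$.
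\end{thm}

\begin{proof}
Given $\eta$, choose $\varphi$ by Lemma \ref{lem:cutoff}. Choose $m$ by Lemma \ref{lem:close}, with $\supp\varphi$ in the interior of $U_m$, and then $m'$ by Lemma \ref{lem:markings}. For $t$ in some interval $[t_0,1)$, the metric $g_t$ has an $m'$-marking $\Phi_t$.

Consider the class of $\Phi_t|_{U_m}$ modulo $\D$ and the isometries of $X$. By Lemma \ref{lem:markings}, it does not depend on the choice of $\Phi_t$. The conditions defining a marking are open in the metric, so this class is locally constant in $t$, and hence constant. For $s,t\geq t_0$ we thus have $\Phi_t=f\circ\Phi_s\circ\iota$ on $U_m$. Now $\Phi_s\circ\iota$ is again an $m$-marking of $g_s$. So (M2) and Lemma \ref{lem:close} show that $g_s$ and $g_t$ are $C\sqrt\eta$-close.
\end{proof}

\subsection{Convergent Sequences and the Main Theorem}

For a sequence, the markings need not be related by diffeomorphisms of $M$. We will show that when $n\geq6$, only their behavior over a graph matters. By a \emph{bundle map} we mean a continuous map of tangent bundles that is a linear isomorphism on each fiber. In a homotopy of bundle maps, the underlying map may vary. The following lemma is a form of the classification of thickenings in the stable range \cite{Wall}.

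\begin{lem}\label{lem:embed}
Let $n\geq6$, and let $W$ be a compact $n$-manifold with a smooth triangulation, subdivided into convex cells. Let $\Lambda$ be a subcomplex containing $\partial W$ and all cells of dimension at most $n-3$, and put $V:=W\setminus\Lambda$. Each compact set $A\subset V$ has a relatively compact open neighborhood $V'\subset V$ with the following properties.
\begin{enumerate}
\item\label{e:1} Every bundle map $TV\to TM$ is homotopic over $V'$ to the differential of an embedding of $V'$.
\item\label{e:2} If two embeddings $\Psi,\Psi':V'\to M$ have homotopic differentials, then $\Psi'=f\circ\Psi$ near $A$ for some $f\in\D$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P$ be the union of the simplices of the barycentric subdivision that are disjoint from $\Lambda$. Its vertices are barycenters of cells of dimension at least $n-2$, so $\dim P\leq2$. Let $\beta$ be linear on the simplices of this subdivision, equal to $0$ on $P$ and to $1$ on $\Lambda$. It decreases along the segments that join $\Lambda$ to $P$. A partition of unity therefore gives a smooth vector field on $V\setminus P$ along which $\beta$ strictly decreases. Take $V':=\{\beta<c\}$, with $c<1$ close to $1$. Cutting off the vector field near $P$ and following its flow, we can compress $V'$ into any given neighborhood of $P$ by an isotopy of embeddings $\kappa_s:V'\to V'$, with $\kappa_0$ the identity.

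By the Smale--Hirsch theorem for open manifolds \cite{Hi,EM}, taking differentials gives a bijection from regular homotopy classes of immersions to homotopy classes of bundle maps. Since $2+2<n$, an immersion can be perturbed to be injective on $P$. It is then an embedding near $P$, and composing with $\kappa_1$ proves \eqref{e:1}.

In \eqref{e:2}, there is a regular homotopy from $\Psi$ to $\Psi'$. Since $2+2+1<n$, it can be perturbed, with its ends fixed, to be injective on $P$ at every time. It is then an isotopy of embeddings of a neighborhood of $P$. So $\Psi$, $\Psi\kappa_1$, $\Psi'\kappa_1$ and $\Psi'$ are isotopic, and the isotopy extension theorem provides $f$.
\end{proof}

\begin{prop}\label{prop:sweep}
Let $n\geq6$ and $\epsilon>0$. There are $m\in\N$ and a finite graph $\Gamma\subset U_m$ with the following property. If $g,g'\in\E$ have $m$-markings whose differentials are homotopic over $\Gamma$, then $g$ and $g'$ are $\epsilon$-close.
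\end{prop}

\begin{proof}
The idea is to move a wall across $X$, using one marking on each side of it. The two can be matched except along the intersection of the wall with an $(n-2)$-skeleton. This set has codimension three, so it is cheap to shrink.

Given $\eta$, choose $\varphi$ with $\nu(\varphi)<\eta$. Let $W\subset X_\reg$ be a compact, smoothly triangulated $n$-manifold containing $\supp\varphi$ in its interior. Let $S$ be its $(n-2)$-skeleton and $S'$ its $(n-3)$-skeleton. The set $W\setminus(\partial W\cup S)$ deformation retracts to the dual graph, which we take as $\Gamma$. Choose $m$ by Lemma \ref{lem:close}, with $W\subset U_m$. If $\Phi$ and $\Phi'$ are markings as in the statement, there is a homotopy of bundle maps $b_s$ over $W\setminus(\partial W\cup S)$ from $b_0=d\Phi$ to $b_1=d\Phi'$.

Let $y:W\to[0,1]$ be linear on simplices and injective on vertices. For a compact interval $J$, possibly a single point, put
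\[
 Z_J:=S'\cup(S\cap y^{-1}(J)),\qquad V_J:=W\setminus(\partial W\cup Z_J).
\]
Cut the simplices along the levels of $y$ given by the endpoints of $J$. Then $Z_J$ is a subcomplex containing all cells of dimension at most $n-3$. So Lemma \ref{lem:embed} applies to $V_J$.

For $a\in\R$ and $x\notin S$, let $s(x,a)$ be the point of $[0,1]$ nearest to
\[
 \frac12+\frac{a-y(x)}{\min\{\dist(x,S),1\}} .
\]
Near a point $(x,a)$ with $x\in S$ and $y(x)\neq a$, this function is constantly $0$ or constantly $1$. Since $b_0$ and $b_1$ are defined over all of $W$, the formula $b^a(x):=b_{s(x,a)}(x)$ defines a bundle map over $V_{\{a\}}$. As $a$ runs through $J$, these maps form a homotopy over $V_J$. Also, $b^{-1}=d\Phi$ and $b^{2}=d\Phi'$.

Let $N$ be large, and put $r:=3/N$, $a_j:=-1+jr$ and $J_j:=[a_{j-1},a_j]$. In the rest of the proof, constants may depend on $W$, its triangulation, $y$ and $\varphi$, but not on $N$ or $j$. The function $y$ is nonconstant on each $(n-2)$-simplex. So $Z_{J_j}$ is covered by $Cr^{3-n}$ balls of radius $r$, and $\Vol T_r(Z_{J_j})\leq Cr^3$. Choose smooth functions $\psi_j$ with values in $[0,1]$ that vanish near $Z_{J_j}$, equal $1$ outside $T_r(Z_{J_j})$, and satisfy $r|d\psi_j|+r^2|\nabla^2\psi_j|\leq C$. Put $\varphi_j:=\varphi\psi_j$ for $1\leq j\leq N$, and $\varphi_0:=\varphi_{N+1}:=\varphi$. Then
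\begin{equation}\label{eq:steps}
 \nu(\varphi_j)\leq\eta+Cr^{3-2p},\qquad\norm{\varphi_{j+1}-\varphi_j}_{L^2}\leq Cr^{3/2}.
\end{equation}

For $1\leq j\leq N$, let $V'_j\subset V_{J_j}$ be the neighborhood of $\supp\varphi_j$ given by Lemma \ref{lem:embed}. Put $\Psi_0:=\Phi$ and $\Psi_N:=\Phi'$. For $0<j<N$, apply Lemma \ref{lem:embed}\eqref{e:1} to $V_{\{a_j\}}$. This gives an embedding $\Psi_j$, defined on $V'_j\cup V'_{j+1}$, whose differential is homotopic to $b^{a_j}$. The differentials of $\Psi_{j-1}$ and $\Psi_j$ are homotopic over $V'_j$. By Lemma \ref{lem:embed}\eqref{e:2}, the two embeddings differ near $\supp\varphi_j$ by an element of $\D$. We can thus alternate the moves (M1) and (M2):
\[
 (\Psi_0,\varphi_0)\to(\Psi_0,\varphi_1)\to(\Psi_1,\varphi_1)\to(\Psi_1,\varphi_2)\to\dots\to(\Psi_N,\varphi_N)\to(\Psi_N,\varphi_{N+1}).
\]
By \eqref{eq:steps}, the total length is at most $Cr^{1/2}$ and the cost is at most $\eta+Cr^{3-2p}$. For large $N$, Lemma \ref{lem:close} applies. It remains to choose $\eta$ small in terms of $\epsilon$.
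\end{proof}

We can now state the main result in full.

\begin{thm}\label{thm:main}
Let $\overline{\E/\D}$ be the completion of $\E/\D$ with respect to $d_p$.
\begin{enumerate}
\item Taking the limit of a Cauchy sequence defines a map from $\overline{\E/\D}$ to the set of isometry classes of singular Einstein spaces.
\item A continuous path $g_t$, $t\in[0,1)$, in $\E$ converges in $\overline{\E/\D}$ if and only if it converges to a singular Einstein space.
\item Suppose that $n\geq6$ and that $\pi_1(M)$ is finite. Then every convergent sequence in $\E$ has a Cauchy subsequence, so the image of the map in \textup{(1)} consists of all limits of sequences in $\E$. A subset of $\E/\D$ has compact closure in $\overline{\E/\D}$ if and only if it is tight. In particular, $\overline{\E/\D}$ is compact if $\lambda>0$. If $\lambda=0$, a subset has compact closure exactly when the diameters of its metrics are bounded.
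\end{enumerate}
\end{thm}

\begin{proof}
Parts (1) and (2) follow from Theorems \ref{thm:forward} and \ref{thm:path}.

For (3), bundle maps over a finite graph $\Gamma$ are sections of a bundle over $\Gamma$ whose fiber is the frame bundle of $M$. This fiber has finitely many components, each with finite fundamental group. So there are only finitely many homotopy classes of such maps. By Proposition \ref{prop:sweep}, for each $\epsilon$ the late terms of a convergent sequence fall into finitely many sets of mutually $\epsilon$-close metrics. The sequence is therefore totally bounded, and has a Cauchy subsequence. The remaining statements follow from Theorem \ref{thm:forward}, Lemma \ref{lem:tight} and Remark \ref{rmk:sign}.
\end{proof}

We do not claim that the map in (1) is injective, since a point of the completion may remember how $X_\reg$ sits in $M$. For $n\geq6$, Proposition \ref{prop:sweep} bounds what it can remember. Two Cauchy sequences with the same limit are equivalent if the differentials of their markings are eventually homotopic over every finite graph in $X_\reg$.

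\section{Application to the Weil--Petersson Metric}\label{sec:wp}

The Weil--Petersson length of a path in $\E/\D$ is the $L^2$ length of a \emph{horizontal} lift, that is, one with $\dv\dot g_t=0$. If $\lambda\leq0$, every smooth path in $\E$ can be made horizontal by a smooth family of diffeomorphisms. Indeed, by Bochner's theorem the space of Killing fields has constant dimension, so the projection onto divergence-free tensors depends smoothly on $t$.

A horizontal path of finite length has a limit in Clarke's completion, which a priori is only a measurable semimetric. We show that it is the regular part of a singular Einstein space. No further diffeomorphisms are needed.

\begin{thm}\label{thm:wp}
Let $g_t$, $t\in[0,1)$, be a smooth horizontal path in $\E$ of finite $L^2$ length. Then $g_t$ converges to a singular Einstein space $X$. There is an open set $\Omega\subset M$ of full measure on which $g_t$ converges in $C^\infty_\loc$ to an Einstein metric $g_\infty$, and $(\Omega,g_\infty)$ is isometric to $X_\reg$.
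\end{thm}

\begin{proof}
The first statement follows from Theorem \ref{thm:main}. The total volume is constant along the path, either by normalization or because Einstein metrics are critical for the normalized total scalar curvature. So $h:=\dot g_t$ satisfies
\begin{equation}\label{eq:TT}
 \tr h=0,\qquad\nabla^*\nabla h=2\mathring Rh,
\end{equation}
where $\mathring R$ is the action of the curvature tensor \cite[Thm.~12.30]{Be}. In particular, the measure $\mu:=\mu_{g_t}$ does not depend on $t$. Let $\Omega$ be the largest open set on which $g_t$ converges in $C^\infty_\loc$ to a Riemannian metric, and call that metric $g_\infty$.

We first show that a point that is regular at a late time stays regular. Fix a smooth nonincreasing function $\theta$, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. For $r\leq\delta_0$, put
\[
 \Theta_t(x):=\int_M\theta\big(d_{g_t}(x,y)/r\big)\,d\mu(y)\Big/\int_{\R^n}\theta(|y|/r)\,dy .
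\]
This is a weighted average of the ratios $\Vol B(x,s)/\omega_ns^n$ for $s\in[r/2,r]$. Suppose that $\Theta_t(x)\geq1-\delta_0$. By Theorem \ref{thm:known}\eqref{k:eps}, the harmonic radius at $x$ is at least $c_0r/2$. With $\rho:=c_0r/4$, elliptic estimates for the Einstein equation and for \eqref{eq:TT} give
\begin{equation}\label{eq:ell}
 \sup_{B(x,\rho)}|\nabla^jh|\leq C(r,j)\norm h\qquad(j\geq0).
\end{equation}
For $y$ outside the cut locus of $x$, we have $|\partial_td_{g_t}(x,y)|\leq\frac12\int_\gamma|h|$, where $\gamma$ is the minimizing geodesic. The part of $\gamma$ inside $B(x,\rho)$ is controlled by \eqref{eq:ell}. For the rest, we integrate over $y$ in polar coordinates about $x$. By Bishop's inequality, the volume density $\mathcal J$ along a minimizing geodesic satisfies $\mathcal J(s')\leq C\mathcal J(s)$ for $\rho\leq s\leq s'\leq r$. Hence
\begin{equation}\label{eq:Theta}
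 |\partial_t\Theta_t(x)|\leq C(r)\Big(\sup_{B(x,\rho)}|h|+\int_{B(x,r)}|h|\,d\mu\Big)\leq C(r)\norm h .
\end{equation}

Choose $t_0$, depending on $r$, so late that the remaining length is less than $\delta_0/2C(r)$, with $C(r)$ as in \eqref{eq:Theta}. Consider the open set $O(t_0,r):=\{\Theta_{t_0}>1-\delta_0/2\}$. By \eqref{eq:Theta} and continuity, $\Theta_t>1-\delta_0$ on this set for all $t\geq t_0$. So \eqref{eq:ell} holds there at all later times, and its right side is integrable in $t$. Integrating successively for the metric, its connection and their derivatives shows that $O(t_0,r)\subset\Omega$. It also shows that the bi-Lipschitz constant between $g_{t_0}$ and $g_\infty$ on $O(t_0,r)$ tends to $1$ as $t_0\to1$.

Now take $t_k\to1$, with markings $\Phi_k$ of $g_{t_k}$. For each $m$ there is an $r$ such that $\Phi_k(U_m)\subset O(t_k,r)\subset\Omega$ for large $k$. By \eqref{eq:full}, $\Omega$ has full measure. Apply Lemma \ref{lem:locate} to the inclusion of $\Omega$ in $M$. A subsequence of $\Phi_k^{-1}$ converges to an injective local isometry $\iota:\Omega\to X_\reg$.

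It remains to see that $\iota$ is onto. Let $z\in X_\reg$ and $x_k:=\Phi_k(z)$. By the above, $\Phi_k^*g_\infty\to g_X$ uniformly near $z$. So for some $\sigma>0$ and all large $k$, the $g_\infty$-balls $B(x_k,3\sigma)$ have compact closure in $\Omega$, and the balls $B(x_k,\sigma)$ have volume bounded below. Since $\Omega$ has finite volume, infinitely many $x_k$ lie within $2\sigma$ of a single one. A subsequence therefore converges to some $x\in\Omega$, and $\iota(x)=z$.
\end{proof}

For $\lambda<0$, Theorem \ref{thm:wp} is the counterpart in all dimensions of the formation of cusps at the Weil--Petersson boundary of Teichm\"uller space. For $\lambda=0$, the limit is compact and connected, whatever the holonomy.

Two questions remain. The short paths of Section \ref{sec:completion} leave $\E$, so we have not shown that every limit lies at finite \emph{intrinsic} Weil--Petersson distance. We also do not know whether each component of $\E/\D$ is tight when $\lambda<0$ and $n\geq5$. Under the hypotheses of Theorem \ref{thm:main}(3), this is equivalent to compactness of its completion.

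\end{document}
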